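\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\theoremstyle{remark}\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\tp}{\mathsf t}
\newcommand{\ff}{\mathsf f}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\dlr}{\stackrel{*}{\leftrightarrow}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The critical temperature for the Ising model on planar singly periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the critical temperature of the Ising model on every planar weighted graph that is invariant under one translation. Nothing is assumed about the graph or the couplings in the transverse direction. The criterion involves only explicit rational functions of the variables $\tanh(\beta J_e)$ on finite pieces of the quotient cylinder. For stationary ergodic layers it reduces to one equation: spin and disorder correlations on that cylinder decay at the same rate. This contains both the theorem of Cimasoni and Duminil-Copin on doubly periodic graphs and the McCoy--Wu criterion. The proof bounds the magnetization from above and below by the primitive of a squared fermionic observable.
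\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $\G$ be a graph embedded in the plane, with positive coupling constants $J=(J_e)$. We always assume that $\G$ is \emph{locally finite} (a bounded set meets finitely many edges) and \emph{non-degenerate} (its faces are bounded discs). Loops and multiple edges are allowed. The Ising model at inverse temperature $\beta$ weights a configuration of spins $\sigma_v=\pm1$ by $\exp(\beta\sum_{e=uv}J_e\sigma_u\sigma_v)$. Let $M(\beta)$ be the mean spin at a fixed vertex in the infinite-volume state with $+$ boundary conditions. The critical inverse temperature
\[
\beta_c=\inf\{\beta>0:M(\beta)>0\}\in[0,\infty]
\]
does not depend on the vertex.

Set $x_e=\tanh(\beta J_e)$, and $x(\gamma)=\prod_{e\in\gamma}x_e$ for a set of edges $\gamma$. When $(\G,J)$ is doubly periodic, Cimasoni and Duminil-Copin \cite{CD} proved that $\beta_c$ is the unique solution of
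\begin{equation}\label{eq:CD}
Z_{00}=Z_{10}+Z_{01}+Z_{11}.
\end{equation}
Here $Z_\alpha$ is the sum of $x(\gamma)$ over the even subgraphs of the toric quotient with homology class $\alpha\in\Z_2^2$. Li \cite{Li} obtained the case of the square lattice independently. Both proofs study a spectral curve in two variables, and so they need both periods.

The purpose of this article is to remove one period. We call $(\G,J)$ \emph{singly periodic} if it is invariant under the horizontal unit translation. The quotient $G=\G/\Z$ is then an infinite graph on a vertical cylinder. Its degrees, its width and its couplings may be unbounded and may vary arbitrarily with the height.

\subsection{High-temperature expansion on the cylinder}

Fix a non-contractible simple cycle $C$ of $G$ and a vertex $o\in C$. We measure $M$ at a lift of $o$. A \emph{band} is a finite connected induced subgraph $S\supset C$ of $G$ such that $G\setminus S$ has no finite component. A band has two unbounded faces, the top one and the bottom one, and each edge leaving $S$ enters one of them.

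Let $S^\up$ be the graph obtained from $S$ by attaching the edges that leave it upwards to a single new vertex $\tp$. Let $\ff$ be its bottom face. For a vertex $v$ and a face $f$ of $S^\up$, take a dual path $\pi$ from $\ff$ to $f$ and put
\[
Z(v,f)=\sum_{\gamma\,:\,\partial\gamma=v+\tp}(-1)^{|\gamma\cap\pi|}\,x(\gamma).
\]
The sum is over sets of edges of $S^\up$, and the boundary $\partial\gamma$ is taken modulo 2. Choose a sequence $\ff=f_0,v_1,f_1,\dots,f_{n-1},v_n=\tp$ of successively incident faces and vertices that passes through $o$, say $v_k=o$. Define
\begin{equation}\label{eq:defh}
h^\up_\beta(S)=\frac{D_k}{D_n},\qquad\text{where}\quad D_j=\sum_{i=1}^{j}Z(v_i,f_{i-1})^2-\sum_{i=1}^{j-1}Z(v_i,f_i)^2 .
\end{equation}
This rational function of finitely many $x_e$ takes values in $[0,1]$ and does not depend on the choices made (see Section~\ref{sec:obs}). Exchanging top and bottom defines $S^\dn$ and $h^\dn_\beta(S)$.

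\subsection{Statement of the results}

\begin{theorem}\label{thm:main}
Let $(\G,J)$ be any singly periodic planar weighted graph, and set
\[
\eta(\beta)=\inf_{S\ \mathrm{band}}\big(h^\up_\beta(S)+h^\dn_\beta(S)\big).
\]
Then $\eta(\beta)=0$ for $\beta<\beta_c$, and $\eta(\beta)>0$ for $\beta>\beta_c$.
\end{theorem}

If the graph is statistically homogeneous in the vertical direction, the criterion becomes an equation. Suppose that $G$ is random and contains disjoint non-contractible simple cycles $(C_k)_{k\in\Z}$, ordered from bottom to top, with marked vertices $o_k\in C_k$. Let $G_{j,k}$ be the part of $G$ between $C_j$ and $C_k$, both included, and call $A_k=G_{k,k+1}$ the $k$th \emph{layer}. Let $\mathcal E_0$ and $\mathcal E_1$ be the sets of even subgraphs of $G_{j,k}$ that wind around the cylinder an even and an odd number of times. The end-to-end spin and disorder correlations of $G_{j,k}$ are
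\[
s_{j,k}=\frac{\sum_{\partial\gamma=o_j+o_k}x(\gamma)}{\sum_{\gamma\in\mathcal E_0\cup\mathcal E_1}x(\gamma)},\qquad
d_{j,k}=\frac{\sum_{\gamma\in\mathcal E_0}x(\gamma)-\sum_{\gamma\in\mathcal E_1}x(\gamma)}{\sum_{\gamma\in\mathcal E_0\cup\mathcal E_1}x(\gamma)} .
\]

\begin{theorem}\label{thm:erg}
Assume that the weighted and marked layers $(A_k)_{k\in\Z}$ form a stationary ergodic sequence, and that $\E\sum_{e\in A_0}(J_e+|\log J_e|)<\infty$. Then the limits
\[
\tau(\beta)=-\lim_{n\to\infty}\tfrac1n\log s_{0,n},\qquad \tau^*(\beta)=-\lim_{n\to\infty}\tfrac1n\log d_{0,n}
\]
exist almost surely and are deterministic. Almost surely, $\beta_c$ is the unique solution $0<\beta<\infty$ of
\begin{equation}\label{eq:tau}
\tau(\beta)=\tau^*(\beta).
\end{equation}
\end{theorem}

These rates are computed on the quotient by a \emph{single} period. No limit of large circumference is taken. We do not decide whether $M(\beta_c)$ vanishes. Remark~\ref{rem:none} shows that the natural analogue of Theorem~\ref{thm:main} for graphs with no period is false.

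The proofs go as follows. The ratio \eqref{eq:defh} is the value at $o$ of a function that obeys a comparison principle (Lemma~\ref{lem:comp}). By uniqueness, this function is the same on $S^\up$ and on the infinite strip that covers it. On the strip it is the mean of a random height function, and this gives upper and lower bounds on the magnetization (Theorems~\ref{thm:dob} and~\ref{thm:strip}). The upper bound settles one half of Theorem~\ref{thm:main}. The other half is harder, because the plane can be ordered while both half-planes are not (Example~\ref{ex:osc}). We factorize $h^\up/(1-h^\up)$ into contributions of the two halves (Lemma~\ref{lem:glue}). We then push the two boundaries of the band away in turn, and show that a small increase of $\beta$ makes the losses summable.

For the randomly layered square lattice, the critical point was identified from the free energy by McCoy and Wu \cite{MW}. See \cite{SM,MS} for extensions, including a few other lattices. Chelkak, Hongler and Mahfouf \cite{CHM} gave rigorous formulas for the magnetization of the zig-zag layered square lattice. These works concern specific lattices, and we know of no earlier determination of $\beta_c$ for general singly periodic graphs. For doubly periodic lattices, an identity of the type \eqref{eq:tau} between transfer matrix eigenvalues was proposed by Jacobsen \cite{Jac}.

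Several of our tools are borrowed. The observable is that of Kadanoff and Ceva \cite{KC}, and the primitive of its square was introduced by Smirnov \cite{Smi}. The comparison principle is due to Chelkak and Park, see \cite[Section~2]{Che}. Translation invariance of the observable in a strip was exploited on $\Z^2$ by Beffara and Duminil-Copin \cite{BD}. The height function and its coupling with spins and percolation come from \cite{Dub,BdT,DL,Lis}. We reprove what we need from these works.

\subsection{A corollary}

The doubly periodic theorem is a special case. Our derivation of it uses neither Harnack curves nor the sharpness of the phase transition.

\begin{corollary}[\cite{CD}]\label{cor:CD}
If $(\G,J)$ is doubly periodic, then $\beta_c$ is the unique solution of \eqref{eq:CD}.
\end{corollary}

\subsection{Some examples}

\begin{example}
Give the triangular lattice the coupling $J_k$ along row $k$, and the couplings $J_k',J_k''$ on the two families of edges between rows $k$ and $k+1$. Assume that these triples satisfy the hypotheses of Theorem~\ref{thm:erg}. The graph $G$ is a chain of loops and double edges, so $s_{0,n}$ and $d_{0,n}$ are products. Equation~\eqref{eq:tau} reads
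\[
\E\log\frac{e^{2\beta J_0}\sinh\beta(J_0'+J_0'')}{\cosh\beta(J_0'-J_0'')}=0 .
\]
Unit couplings give $\beta_c=\frac14\log3$. Deleting the third family of edges gives the McCoy--Wu equation $\E[2\beta J_0+\log\tanh\beta J_0']=0$.
\end{example}

\begin{example}\label{ex:osc}
On the square lattice, let $K_k$ be the value of $\beta J_e$ along row $k$, and $K_k'$ its value between rows $k$ and $k+1$. Bands are intervals $[-p,q]$. Define $w_k$ by $w_0=1$ and $w_{k+1}=w_ke^{-4K_k}\coth^2K'_k$. Then \eqref{eq:defh} gives
\begin{equation}\label{eq:square}
\frac{h^\up}{1-h^\up}=\frac{1+\sum_{k=-p}^{-1}(1-e^{-4K_k})\,w_k}{\sum_{k=0}^{q}w_{k+1}/\cosh^2K_k'} .
\end{equation}
Now take couplings symmetric about row $0$, with $K_k=K'_{k-1}=\beta I_k$ for $k\ge1$. Let the sequence $(I_k)$ consist, for $i=0,1,2,\dots$, of $2^i$ terms equal to $J_+$ followed by $2^i$ terms equal to $J_-<J_+$. Put $\lambda(K)=2K+\log\tanh K$, $\lambda_\pm=\lambda(\beta J_\pm)$ and $R_n=\sum_{k=1}^n\lambda(\beta I_k)$.

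The ratio \eqref{eq:square} is comparable to $P_p/Q_q$, where $P_n=\sum_{k\le n}e^{2R_k}$ and $Q_n=\sum_{k\le n}e^{-2R_k}$. By symmetry and monotonicity, $\eta=0$ if and only if $\inf_nP_n/Q_n=0$. At the ends of the two blocks of length $2^i$, $R_n$ equals $2^i(2\lambda_++\lambda_-)$ and $2^i(2\lambda_++2\lambda_-)$, up to $O(1)$. Hence $\beta_c$ is the solution of
\[
4\lambda_++3\lambda_-=0 .
\]
By Theorem~\ref{thm:strip} below, the half-plane with free boundary is ordered exactly when $Q_n$ is bounded, that is, when $\lambda_++\lambda_->0$. So on a whole interval of temperatures the plane is ordered although neither of its halves is.
\end{example}

\subsection*{Organization of the article}
Section~\ref{sec:obs} introduces the observable and the comparison principle. Section~\ref{sec:height} relates it to a height function and derives the bounds on the magnetization. Section~\ref{sec:crit} proves Theorems~\ref{thm:main} and~\ref{thm:erg} and Corollary~\ref{cor:CD}.

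\section{The fermionic observable}\label{sec:obs}

A \emph{marked map} is a finite connected graph $\Gamma$ embedded in the sphere, with couplings $K_e=\beta J_e$, a distinguished vertex $\tp$ and a distinguished face $\ff$. Vertices and faces are called \emph{sites}, and sites other than $\tp$ and $\ff$ are \emph{regular}. We write $\av{\cdot}=\av{\cdot}_\Gamma$ for the Ising expectation with $\sigma_\tp=+1$. A \emph{disorder line} for a face $f$ is a set $\pi$ of edges whose dual edges have boundary $f+\ff$ modulo~2. We set $\mu_\pi=\prod_{e=uv\in\pi}e^{-2K_e\sigma_u\sigma_v}$.

We use freely the Griffiths inequalities and the basic properties of the random-cluster measure $\phi=\phi_\Gamma$ with cluster weight 2 and $p_e=1-e^{-2K_e}$, see \cite{Gri}. These are the FKG inequality, monotonicity in the couplings, and \emph{finite energy}: given the other edges, $e$ is open with probability between $x_e$ and $p_e$. In particular, conditioning a set $N$ of edges to be open multiplies the probability of an increasing event by a factor between $1$ and $\prod_{e\in N}x_e^{-1}$. Conditioning $N$ to be closed multiplies that of a decreasing event by a factor between $1$ and $\prod_{e\in N}e^{2K_e}$.

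Write $\lr$ and $\dlr$ for primal and dual connections. Inserting $\mu_\pi$ reverses the couplings on $\pi$. In the Edwards--Sokal expansion, this keeps exactly the configurations in which every open cycle crosses $\pi$ an even number of times. Therefore
\begin{equation}\label{eq:ES}
\begin{gathered}
\av{\sigma_v}=\phi(v\lr\tp),\qquad \av{\mu_f}:=\av{\mu_\pi}=\phi(f\dlr\ff),\\
|\av{\sigma_v\mu_\pi}|\le\phi(v\lr\tp,\ f\dlr\ff)\le\av{\sigma_v}\av{\mu_f}.
\end{gathered}
\end{equation}

Let $z$ be a site, and let $e_1,\dots,e_d$ be the edges met when turning around it, listed with multiplicity. Let $w_i$ be the site of the other type that is incident to $z$ between $e_i$ and $e_{i+1}$, with indices modulo $d$. Let $z_i$ be the site of the same type as $z$ at the other end, or on the other side, of $e_i$. The $w_i$ and $z_i$ are the \emph{neighbours} of $z$. If $z$ is a vertex, put $\epsilon_z=1$ and $\kappa_i=\cosh2K_{e_i}$. If $z$ is a face, put $\epsilon_z=-1$ and $\kappa_i=\coth2K_{e_i}$.

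\begin{definition}
A real function $H$ on the sites is \emph{admissible at $z$} if there are real numbers $X_0,\dots,X_d$ with $X_d=-X_0$ such that, for $1\le i\le d$,
\[
\epsilon_z\big(H(z)-H(w_i)\big)=X_i^2,\qquad
\epsilon_z\big(H(z_i)-H(z)\big)=Q_i(X):=\frac{X_{i-1}^2+X_i^2-2\kappa_iX_{i-1}X_i}{\kappa_i^2-1}.
\]
\end{definition}

This is a local condition. Constants are admissible, and admissibility is preserved by adding a constant or multiplying by a positive one. The relation $X_d=-X_0$ has the following consequence:
\begin{equation}\label{eq:sign}
\text{if $X\neq0$, then for some $i$ we have $X_{i-1}X_i\le0$ and $(X_{i-1},X_i)\ne(0,0)$.}
\end{equation}

\begin{lemma}\label{lem:H}
There is a unique function $H_\Gamma$ on the sites with $H_\Gamma(\ff)=0$ and
\[
H_\Gamma(v)-H_\Gamma(f)=\av{\sigma_v\mu_\pi}^2
\]
whenever $v$ is incident to $f$ and $\pi$ is a disorder line for $f$. It is admissible at every regular site.
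\end{lemma}

\begin{proof}
Two disorder lines for $f$ differ by the edge boundary of a vertex set $W\not\ni\tp$. Flipping the spins in $W$ shows that the two values of $\av{\sigma_v\mu_\pi}$ are equal if $v\notin W$ and opposite if $v\in W$.

Let $e=vv'$ separate $f$ from $f'$, and let $\pi'=\pi\triangle\{e\}$. Put $\varepsilon_e=-1$ if $e\in\pi$ and $\varepsilon_e=1$ otherwise, so that $\mu_{\pi'}=\mu_\pi(\cosh2K_e-\varepsilon_e\sigma_v\sigma_{v'}\sinh2K_e)$. Set $A=\av{\sigma_v\mu_\pi}$ and $B=\varepsilon_e\av{\sigma_{v'}\mu_\pi}$, and define $A',B'$ by replacing $\mu_\pi$ with $\mu_{\pi'}$. Then
\[
A'=A\cosh2K_e-B\sinh2K_e,\qquad B'=B\cosh2K_e-A\sinh2K_e .
\]
Hence $A'^2-B'^2=A^2-B^2$. The prescribed increments thus add up to zero around each quadrilateral $vfv'f'$, and $H=H_\Gamma$ exists. The first relation also gives
\begin{align*}
H(v')-H(v)&=B^2-A^2=(A^2+A'^2-2AA'\cosh2K_e)/\sinh^22K_e,\\
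H(f)-H(f')&=A'^2-A^2=(A^2+B^2-2AB\coth2K_e)\sinh^22K_e .
\end{align*}
Around a vertex $v\ne\tp$, take $X_i=\av{\sigma_v\mu_{\pi_i}}$ with $\pi_i=\pi_{i-1}\triangle\{e_i\}$. The first paragraph with $W=\{v\}$ gives $X_d=-X_0$. Around a face $f\ne\ff$, take $X_i=\varepsilon_{e_1}\cdots\varepsilon_{e_i}\av{\sigma_{w_i}\mu_\pi}$. Then $X_d=-X_0$ because $\pi$ crosses the boundary of $f$ an odd number of times.
\end{proof}

\begin{lemma}[Comparison principle]\label{lem:comp}
Let $\Omega$ be a proper subset of the sites, and let $\partial\Omega$ be the set of its neighbours outside $\Omega$. If $H$ and $H'$ are admissible at every site of $\Omega$, then $H-H'$ attains its maximum and its minimum over $\Omega\cup\partial\Omega$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the maximum. By continuity we may multiply $H'$ by a generic constant close to 1. We may thus assume that, at each site of $\Omega$, the numbers $X_i,X_i'$ attached to $H,H'$ satisfy $|X_i|=|X_i'|$ only if both vanish.

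Let $z\in\Omega$ be a maximum point of $D=H-H'$. If $z$ is a face, exchange the names of $X$ and $X'$. In both cases, comparing $z$ with the $w_i$ gives $|X_i|\ge|X_i'|$ for all $i$, and we have $D(z_i)-D(z)=Q_i(X)-Q_i(X')$. If $X\neq0$, then for $i$ as in \eqref{eq:sign},
\[
(\kappa_i^2-1)\big(Q_i(X)-Q_i(X')\big)\ge X_{i-1}^2-X_{i-1}'^2+X_i^2-X_i'^2>0,
\]
which contradicts maximality. So $X=X'=0$, and all the neighbours of $z$ are maximum points. Repeating this argument, we reach $\partial\Omega$.
\end{proof}

In particular, all values of $H_\Gamma$ lie between $H_\Gamma(\ff)=0$ and $H_\Gamma(\tp)$. Since $H_\Gamma(u)=\av{\sigma_u}^2>0$ for a vertex $u$ incident to $\ff$, we have $H_\Gamma(\tp)>0$. We set
\[
h_\Gamma=H_\Gamma/H_\Gamma(\tp)\in[0,1].
\]
By Lemma~\ref{lem:comp}, this is \emph{the only function that is admissible at all regular sites, equal to $0$ at $\ff$ and equal to $1$ at $\tp$}. The high-temperature expansion shows that $\av{\sigma_v\mu_\pi}$ is proportional to $Z(v,f)$, so $h^\up_\beta(S)=h_{S^\up}(o)$. For a vertex $u$ incident to $\ff$ and a face $g$ incident to $\tp$, the definition gives
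\begin{equation}\label{eq:ratio}
\frac{h_\Gamma(u)}{1-h_\Gamma(g)}=\frac{\av{\sigma_u}_\Gamma^2}{\av{\mu_g}_\Gamma^2}.
\end{equation}

\begin{lemma}[Harnack inequality]\label{lem:har}
Let $h=h_\Gamma$, and let $v$ be a vertex incident to a face $f$. If $v$ is regular, then $1-h(v)\le1-h(f)\le c\,(1-h(v))$. If $f$ is regular, then $h(f)\le h(v)\le c\,h(f)$. The constant $c$ depends only on the list of couplings around $v$ in the first case, and around $f$ in the second.
\end{lemma}

\begin{proof}
By \eqref{eq:sign}, $\max_iQ_i(X)>0$ for $X\ne0$. By compactness and homogeneity, $\max_iX_i^2\le c'\max_iQ_i(X)$. At $v$ we have $Q_i(X)\le1-h(v)$, and at $f$ we have $Q_i(X)\le h(f)$. In both cases $h(v)-h(f)$ is one of the $X_i^2$.
\end{proof}

The last lemma of this section controls the dependence on $\beta$, uniformly in the couplings. For product measures it is classical, see \cite[Theorem~2.38]{Perc}.

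\begin{lemma}\label{lem:power}
If $\mathcal D$ is a decreasing event and $\beta<\beta'$, then $\phi_{\beta'}(\mathcal D)\le\phi_\beta(\mathcal D)^{\beta'/\beta}$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal D$ is not empty. Let $\nu=\phi(\cdot\,|\mathcal D)$ and $u(\beta)=-\log\phi(\mathcal D)$, which is the relative entropy of $\nu$ with respect to $\phi$. Order the edges. Let $r_e$ and $t_e$ be the conditional probabilities under $\nu$ and $\phi$ that $e$ is open, given the preceding edges. By FKG and finite energy, $r_e\le t_e\le p_e$. The relative entropy $k(r,t)$ of two Bernoulli laws is convex in $r$ and vanishes at $r=t$. Hence
\[
k(r_e,t_e)\le(t_e-r_e)\frac{-\log(1-t_e)}{t_e}\le(t_e-r_e)\frac{2\beta J_e}{p_e}.
\]
Since $t_e$ is an increasing function of the configuration, FKG gives $\nu[t_e]\le\phi[t_e]=\phi(e\text{ open})$. The chain rule for relative entropy now yields
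\[
u(\beta)=\sum_e\nu[k(r_e,t_e)]\le\beta\sum_e\frac{2J_e}{p_e}\big(\phi(e\text{ open})-\nu(e\text{ open})\big)=\beta u'(\beta).
\]
So $u(\beta)/\beta$ is non-decreasing.
\end{proof}

\section{Relation to height functions and consequences}\label{sec:height}

We now show that $h_\Gamma$ controls the magnetization at every vertex. Let $\av{\cdot}^{\mathrm w}$ denote the Ising expectation in which all vertices incident to $\ff$ also carry the spin $+1$.

\begin{theorem}\label{thm:dob}
Let $\Gamma$ be a marked map in which $\tp$ is incident to $\ff$. For every vertex $v$,
\[
h_\Gamma(v)\,\av{\sigma_v}^{\mathrm w}\le\av{\sigma_v}\le h_\Gamma(v)^{1/2}.
\]
\end{theorem}

\begin{proof}
Here $H_\Gamma(\tp)=1$, so $h:=h_\Gamma=H_\Gamma$. We proceed in four steps.

\smallskip\noindent\textsc{Step 1.} \emph{The function $h$ is the mean of a height function.}
Let $\sigma,\sigma'$ be independent Ising configurations and let $\xi=\sigma\sigma'$. Given $\xi$, the configuration $\sigma$ is an Ising model with coupling $2K_e$ where $\xi$ agrees at the ends of $e$, and $0$ elsewhere. Let $\omega$ be its Edwards--Sokal configuration. Give the dual clusters of $\omega$ independent uniform signs $\xi^*$, except that $\xi^*_\ff=1$. By \eqref{eq:ES}, applied conditionally on $\xi$,
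\begin{equation}\label{eq:bos}
\av{\sigma_v\mu_\pi}^2=\E[\xi_v\mathbf 1_{f\dlr\ff}]=\E[\xi_v\xi^*_f].
\end{equation}
By Euler's formula, the weight of $(\xi,\xi^*,\omega)$ is a product over the edges of the following factors.
\begin{itemize}
\item An open edge requires $\xi$ to agree at its ends, and has weight $\sinh2K_e$.
\item A closed edge requires $\xi^*$ to agree on its sides. It has weight $e^{-2K_e}$ if $\xi$ agrees at its ends, and $1$ otherwise.
\end{itemize}
In particular $\xi$ and $\xi^*$ never both disagree at an edge. So the rules $\chi(\ff)=0$ and $\chi(v)-\chi(f)=\xi_v\xi_f^*$, for incident $v$ and $f$, define an integer-valued function $\chi$ on the sites. We have $\chi(\tp)=1$, $\xi_v=\sin\frac\pi2\chi(v)$ and $\xi^*_f=\cos\frac\pi2\chi(f)$. By \eqref{eq:bos}, $\E\chi=h$.

Sum over $\omega$ and divide by $\prod_e\cosh2K_e$. We find that $\chi$ ranges over all functions with $\chi(\ff)=0$, $\chi(\tp)=1$ and increments $\pm1$ between incident sites, with the following weights:
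\begin{equation}\label{eq:6v}
\text{$1/\cosh2K_e$ if $\chi$ differs at the ends of $e$,\quad $\tanh2K_e$ if it differs on the sides of $e$,}
\end{equation}
and $1$ otherwise. Hence $1-\chi$ is distributed as the height function of the dual map, with the two marks exchanged and with couplings given by $\cosh2K_e^*=\coth2K_e$.

\smallskip\noindent\textsc{Step 2.} \emph{Conditioning on the interface.}
In the loop representation of $\omega$, let $\ell$ be the loop between the cluster of $\tp$ and the dual cluster of $\ff$. Knowing $\ell$ is the same as knowing the states of the edges it visits. Call a site \emph{touched} if it belongs to a corner crossed by $\ell$. Touched vertices are joined to $\tp$ by visited open edges, so they lie on the side of $\tp$ and have $\chi=1$. Likewise, touched faces lie on the side of $\ff$ and have $\chi=0$. Let $\mathcal A$ and $\mathcal B$ be the sets of untouched sites on the side of $\tp$ and on the side of $\ff$.

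An unvisited edge has its two ends and its two faces on the same side of $\ell$. After summing over its state, it carries the weight \eqref{eq:6v}. A visited open edge has at most one untouched site, a face in $\mathcal A$, and its weight is constant. A visited closed edge has at most one untouched site, a vertex $v\in\mathcal B$. Its weight is then a decreasing function of $\chi(v)\in\{-1,1\}$.

Given $\ell$, the restrictions of $\chi$ to $\mathcal A$ and $\mathcal B$ are therefore independent. The law of the first is invariant under $\chi\mapsto2-\chi$. The law of the second is obtained by multiplying a law invariant under $\chi\mapsto-\chi$ by a decreasing function. This symmetric law satisfies the FKG lattice condition. Indeed, its support is closed under pointwise maxima and minima, and the weights \eqref{eq:6v} are products of factors $\exp(-\alpha(\chi(z)-\chi(z'))^2)$ with $\alpha\geq0$. So $\E[\chi(z)\,|\,\ell]$ equals $1$ on the side of $\tp$ and is at most $0$ on the side of $\ff$. For every site $z$, we obtain
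\begin{equation}\label{eq:side}
h(z)\le\P(z\text{ lies on the side of }\tp).
\end{equation}

\smallskip\noindent\textsc{Step 3.} \emph{The lower bound.}
If $v\in\mathcal B$, then $v$ is not connected to $\tp$ and $\E[\sigma_v\,|\,\ell]=0$. If $v$ is touched, then $\sigma_v=\sigma'_v=1$. The edges at a vertex of $\mathcal A$ are all unvisited, and they lead to $\mathcal A$ or to touched vertices. Given $\ell$, the restriction of $\sigma$ to the vertices of $\mathcal A$ is thus an Ising model with $+$ boundary conditions. None of these vertices is incident to $\ff$. By the Griffiths inequalities, $\E[\sigma_v\,|\,\ell]\ge\av{\sigma_v}^{\mathrm w}$ whenever $v$ lies on the side of $\tp$. Together with \eqref{eq:side}, this gives the lower bound.

\smallskip\noindent\textsc{Step 4.} \emph{The upper bound.}
The dual cluster of $\ff$ lies on the side of $\ff$. So for every face $f$, \eqref{eq:side} gives
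\[
\E\cos\tfrac\pi2\chi(f)=\P(f\dlr\ff)\le1-\E\chi(f).
\]
Applied to the dual height function $1-\chi$, this inequality reads $\E\xi_v\le\E\chi(v)$. Finally, $\E\xi_v=\av{\sigma_v}^2$.
\end{proof}

Now let $\Gamma$ be a marked map in which $\tp$ is not incident to $\ff$. Removing $\tp$ and a point of $\ff$ from the sphere leaves a cylinder. Lift $\Gamma$ to the universal cover of this cylinder, and attach all the edges that ended at $\tp$ to a single vertex, again called $\tp$. We obtain a periodic strip $\widetilde\Gamma$ with one unbounded face, again called $\ff$. The strip is a one-dimensional periodic system, so it has a unique Gibbs state $\av{\cdot}_{\widetilde\Gamma}$ with $\sigma_\tp=1$. The same holds for $\av{\cdot}^{\mathrm w}_{\widetilde\Gamma}$. We denote a site and any of its lifts by the same letter.

\begin{theorem}\label{thm:strip}
For a vertex $u$ incident to $\ff$, a face $g$ incident to $\tp$, and any vertex $v$,
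\[
\av{\sigma_u}_{\widetilde\Gamma}^2=h_\Gamma(u),\qquad \av{\mu_g}^2_{\widetilde\Gamma}=1-h_\Gamma(g),\qquad
h_\Gamma(v)\av{\sigma_v}^{\mathrm w}_{\widetilde\Gamma}\le\av{\sigma_v}_{\widetilde\Gamma}\le h_\Gamma(v)^{1/2}.
\]
\end{theorem}

\begin{proof}
Exhaust $\widetilde\Gamma$ by finite connected subgraphs $\Gamma_n\ni\tp$, and mark in each the face that contains $\ff$. This face is incident to $\tp$, so $h_{\Gamma_n}=H_{\Gamma_n}$. Each $\sigma_v\mu_\pi$ is a local observable. Summing increments along a fixed finite path from $\ff$, we see that $h_{\Gamma_n}$ converges pointwise to a function $\tilde h$ with increments $\av{\sigma_v\mu_\pi}^2_{\widetilde\Gamma}$.

The function $\tilde h$ is admissible at regular sites, and $\tilde h(\ff)=0$, $\tilde h(\tp)=1$. It is translation invariant because the Gibbs state is. It therefore descends to a function on $\Gamma$ with the same properties, which equals $h_\Gamma$ by uniqueness. This proves the two identities. The inequalities are the limit of those of Theorem~\ref{thm:dob}.
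\end{proof}

\section{The critical temperature}\label{sec:crit}

For a band $S$, let $m(S)$ be the mean spin at $o$ in the lift of $S$ to $\G$, with $+$ spins outside. Let $m^\up(S)$ and $m^\dn(S)$ be the mean spins at $o$ in the strips that cover $S^\up$ and $S^\dn$. By the Griffiths inequalities, $m(S)$ decreases to $M$ as $S$ increases to $G$.

The GHS inequality \cite{GHS} states that the mixed second derivatives of a mean spin with respect to non-negative external fields are non-positive. The mean spin is therefore subadditive in these fields. The edges leaving $S$ upwards and downwards act as two such fields, so Theorem~\ref{thm:strip} gives
\begin{equation}\label{eq:upper}
M\le m(S)\le m^\up(S)+m^\dn(S)\le h^\up(S)^{1/2}+h^\dn(S)^{1/2}.
\end{equation}

For a lower bound, write $S=L\cup U$, where $L$ and $U$ are the parts of $S$ weakly below and weakly above $C$. The lower half of one band and the upper half of another always form a band. Call $U$ \emph{wide} if it contains the boundary of every face of $G$ above $C$ that is incident to a vertex of $C$. In that case no vertex of $C$ is incident to the top face of $U$. We then let $U^\circ$ be the component of $C$ in what remains of $U$ after deleting the vertices incident to its top face. It is again the upper half of a band, because the deleted vertices are joined to each other along the top face, and to $G\setminus S$. The same definitions apply to $L$.

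If $L$ is wide, fixing $+$ spins along the bottom face of $L\cup U$ gives $o$ the mean spin $m(L^\circ\cup U)$. By the Griffiths inequalities and Theorem~\ref{thm:strip}, for every lower half $L'\supset L$,
\begin{equation}\label{eq:lower}
m(L'\cup U)\ge m^\up(L\cup U)\ge h^\up(L\cup U)\,m(L^\circ\cup U).
\end{equation}

We next attach two numbers to each half. Let $U^\up$ be the marked map made of $U$ and the edges leaving it upwards, with $\ff$ the face below $C$. For wide $U$, let $U/C$ be the marked map obtained by contracting $C$ to the vertex $\tp$, with $\ff$ the top face. Fix faces $g_+$ and $g_-$ of $G$ incident to $o$, above and below $C$. Put
\[
a(U)=h_{U^\up}(o)^{1/2},\qquad b(U)=\big(1-h_{U/C}(g_+)\big)^{1/2},
\]
and define $a(L)$ and $b(L)$ symmetrically. By Theorem~\ref{thm:strip}, $a$ is a boundary magnetization and $b$ is a boundary disorder correlation in a strip. Hence both decrease when the half grows. By the Griffiths inequalities and Lemma~\ref{lem:power},
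\begin{equation}\label{eq:mono}
a_{\beta'}\ge a_\beta\quad\text{and}\quad b_{\beta'}\le b_\beta^{\,\beta'/\beta}\qquad\text{for }\beta<\beta'.
\end{equation}
Below, $\asymp$ means that a ratio is bounded above and below by positive constants that may depend on $G$, $J$, $C$ and $\beta$, but not on the band.

\begin{lemma}\label{lem:glue}
If $S=L\cup U$ and $L$ is wide, then
\[
\frac{h^\up(S)}{1-h^\up(S)}\asymp\frac{a(U)^2}{b(L)^2}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma=S^\up$, $\Gamma_+=U^\up$ and $\Gamma_-=L/C$. Write $h,h_+,h_-$ for the corresponding functions, and $\av{\cdot},\av{\cdot}_+,\av{\cdot}_-$ for the expectations. We view $h_+$ and $h_-$ as functions on the sites of $\Gamma$ weakly above and weakly below $C$, with $h_-=1$ on the vertices of $C$. Let $B_+$ (resp.\ $B_-$) consist of the vertices of $C$ and the faces incident to them above (resp.\ below) $C$.

Apply Lemma~\ref{lem:har} at the vertices of $C$. In $\Gamma_+$, these are incident to the marked face. This gives $1-h\asymp1-h(o)$ and $1-h_+\asymp1$ on $B_+$. Then apply it at the faces of $B_-$, which are regular since $L$ is wide. In $\Gamma_-$, these are incident to the marked vertex. This gives $h\asymp h(o)$ and $h_-\asymp1$ on $B_-$. The couplings around all these sites do not depend on $S$.

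At the remaining regular sites above $C$, both $h$ and $h_+$ are admissible, and $h(\tp)=h_+(\tp)=1$. At those below $C$, both $h$ and $h_-$ are admissible, and $h(\ff)=h_-(\ff)=0$. By Lemma~\ref{lem:comp},
\[
1-h\asymp(1-h(o))(1-h_+)\ \text{ above }C,\qquad h\asymp h(o)\,h_-\ \text{ below }C .
\]
Take a vertex $u$ incident to $\ff$ and a face $g$ incident to $\tp$. Using \eqref{eq:ratio} in each of the three maps, we get
\[
\frac{\av{\sigma_u}^2}{\av{\mu_g}^2}\asymp\frac{h(o)}{1-h(o)}\cdot\frac{h_-(u)}{1-h_+(g)}
=\frac{h(o)}{1-h(o)}\cdot\frac{b(L)^2}{a(U)^2}\cdot\frac{\av{\sigma_u}_-^2\av{\sigma_o}_+^2}{\av{\mu_{g_-}}_-^2\av{\mu_g}_+^2}.
\]
It remains to check that $\av{\sigma_u}\asymp\av{\sigma_u}_-\av{\sigma_o}_+$ and $\av{\mu_g}\asymp\av{\mu_{g_-}}_-\av{\mu_g}_+$. By \eqref{eq:ES}, all these quantities are connection probabilities. For the first relation, condition the edges of $C$ to be open. For the second, condition all the edges incident to $C$ to be closed. By finite energy, this changes each probability by a bounded factor. After the conditioning, the two sides of $C$ are independent and both relations are equalities.
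\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:upper}, $M(\beta)^2\le2\eta(\beta)$, so $\eta(\beta)>0$ for $\beta>\beta_c$. It remains to prove that $\eta(\beta)>0$ implies $M(\beta')>0$ for every $\beta'>\beta$. Put $\varepsilon=\beta'/\beta-1$. In what follows, $a$ and $b$ are evaluated at $\beta$, and constants do not depend on the band.

Let $S=L\cup U$ be a band whose halves are both wide. We must bound $m_{\beta'}(S)$ from below. Apply the operation $\circ$ to each half for as long as it is wide. This produces
\[
L_0\subset L_1\subset\dots\subset L_p=L,\qquad U_0\subset U_1\subset\dots\subset U_q=U,
\]
where $L_{i-1}=L_i^\circ$, $U_{j-1}=U_j^\circ$, and only $L_0$ and $U_0$ fail to be wide. Write $m(i,j)=m_{\beta'}(L_i\cup U_j)$.

\smallskip\noindent\textsc{Step 1.} \emph{There is $\delta>0$ such that $a(L_0),a(U_0),m(0,0)\ge\delta$ and, for all $i,j\ge1$,}
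\begin{equation}\label{eq:alt}
a(U_j)\ge\delta\,b(L_i)\qquad\text{or}\qquad a(L_i)\ge\delta\,b(U_j).
\end{equation}
Since $U_0$ is not wide, some path from $o$ leaves $U_0$ upwards using only the boundaries of faces above $C$ that are incident to $C$. Their edges form a fixed finite set $N$. By the Griffiths inequalities, $m(0,0)\ge a(U_0)\ge\prod_{e\in N}x_e$, and similarly for $L_0$. The alternative \eqref{eq:alt} follows from $\eta(\beta)>0$, Lemma~\ref{lem:glue} and its mirror image.

\smallskip\noindent\textsc{Step 2.} \emph{There is $c>0$ such that, if $a(U_j)\ge\frac\delta2b(L_{i+1})$, then}
\begin{equation}\label{eq:move}
m(i',j)\ge\frac{m(i,j)}{1+c\,b(L_{i+1})^{2\varepsilon}}\qquad\text{\emph{for all} } i<i'\le p.
\end{equation}
Indeed, Lemma~\ref{lem:glue} at $\beta'$ and \eqref{eq:mono} give
\[
\frac1{h^\up_{\beta'}(L_{i+1}\cup U_j)}\le1+c'\,\frac{b(L_{i+1})^{2+2\varepsilon}}{a(U_j)^2}\le1+c\,b(L_{i+1})^{2\varepsilon},
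\]
and we apply \eqref{eq:lower}. The symmetric statement holds for moves of $j$. Note that the loss does not depend on the length of the move.

\smallskip\noindent\textsc{Step 3.} \emph{A path of good pairs.}
Call a pair $(i,j)$ with $i<p$ and $j<q$ \emph{good} if
\[
a(U_j)\ge\delta\,b(L_{i+1})\qquad\text{and}\qquad a(L_i)\ge\delta\,b(U_{j+1}).
\]
The pair $(0,0)$ is good, since $b\le1$. From a good pair $(i,j)$, step to $(i,j+1)$ if $a(U_{j+1})\ge\delta b(L_{i+1})$. Otherwise $a(L_{i+1})\ge\delta b(U_{j+1})$ by \eqref{eq:alt}, and we step to $(i+1,j)$. As $b$ is monotone, the new pair is good unless one of its coordinates has reached its maximal value, in which case we stop. By symmetry, we may assume that the last good pair is $(i_*,q-1)$ and that
\begin{equation}\label{eq:last}
a(U_q)\ge\delta\,b(L_{i_*+1}).
\end{equation}

\smallskip\noindent\textsc{Step 4.} \emph{Summing the losses.}
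For $i<p$, let $\underline i$ be the smallest index such that $b(L_{\underline i+1})$ and $b(L_{i+1})$ lie in the same dyadic interval $(2^{-k-1},2^{-k}]$. Define $\underline j$ in the same way from $b(U_{j+1})$. If $(i,j)$ is good, then
\[
a(U_{\underline j})\ge a(U_j)\ge\delta\,b(L_{i+1})\ge\tfrac\delta2\,b(L_{\underline i+1}),
\]
and likewise $a(L_{\underline i})\ge\frac\delta2b(U_{\underline j+1})$. So Step~2 applies to a move of either coordinate from $(\underline i,\underline j)$.

Follow the pairs $(\underline i,\underline j)$ as $(i,j)$ runs through the good pairs of Step~3. They start at $(0,0)$ and change one coordinate at a time. From the last of them, move the second coordinate to $q$. Then move the first coordinate to $p$, which \eqref{eq:last} allows. The successive moves of a given coordinate start from distinct dyadic intervals. Hence \eqref{eq:move} gives
\[
m_{\beta'}(S)=m(p,q)\ge\delta\prod_{k\ge0}\big(1+c\,2^{-2\varepsilon k}\big)^{-2}>0 .
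\]
This bound does not depend on $S$, so $M(\beta')>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
Take $C=C_0$ and $o=o_0$, and let $W_k=\sum_{e\in A_k}(J_e+|\log J_e|)$. The number of edges of $A_k$ is at most $W_k$. For fixed $\beta$, the products over $A_k$ of $x_e^{-1}$ and of $e^{2K_e}$ are at most $e^{cW_k}$. Since $W_0$ is integrable, $W_k=o(|k|)$ almost surely. In the random-cluster model on $G_{j,k}$, $s_{j,k}$ is the probability that $o_j\lr o_k$, and $d_{j,k}$ is the probability of a dual path between the two unbounded faces.

\smallskip\noindent\textsc{Step 1.} \emph{Equation \eqref{eq:tau} has exactly one solution.}
The Griffiths inequalities give $s_{i,k}\ge s_{i,j}s_{j,k}$. Deleting the edges between $C_{j-1}$ and $C_j$ gives $d_{i,k-1}\le d_{i,j-1}d_{j,k-1}$. Both $s_{0,n}$ and $d_{0,n}$ are at least $\exp(-c\sum_{k<n}W_k)$. By Kingman's subadditive ergodic theorem \cite{Kin}, the limits $\tau$ and $\tau^*$ exist and are finite and deterministic. The same limits are obtained from $s_{-n,0}$ and $d_{-n,0}$.

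Both limits are positive, since $d_{0,n}\le\prod_{k\le n}d_{k,k}$ and $s_{0,n}\le\prod_{k<n}(1-e^{-cW_k})$. They are continuous in $\beta$, because $|\partial_\beta\log s_{0,n}|\le|E(G_{0,n})|/\beta$ and $|\partial_\beta\log d_{0,n}|\le2\sum_{e\in G_{0,n}}J_e$. The function $\tau$ is non-increasing, and $\tau^*(\beta)/\beta$ is non-decreasing by Lemma~\ref{lem:power}. So $\tau^*$ increases strictly from $0$ to $\infty$, and it meets $\tau$ exactly once.

\smallskip
In the next two steps, $S_n=L_n\cup U_n$ is the smallest band containing $G_{-n,n}$. It meets neither $C_{n+1}$ nor $C_{-n-1}$. In the maps built from it, faces above $C_n$ are assigned to layer $n$, and faces below $C_{-n}$ to layer $-n-1$. Each layer $k$ then has at most $2W_k$ incident pairs $(v,f)$. By \eqref{eq:ES}, the increment of $H_\Gamma$ across such a pair is at most $\av{\sigma_v}^2\av{\mu_f}^2$.

\smallskip\noindent\textsc{Step 2.} \emph{If $\tau<\tau^*$, then $M>0$ almost surely.}
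Let $\Gamma=U_n^\up$. Sum the increments of $H_\Gamma$ along a simple path from $o$ to $\tp$ avoiding $\ff$. Since $H_\Gamma(o)=\av{\sigma_o}^2$ and $\av{\sigma_o}\ge\av{\sigma_o\sigma_v}\av{\sigma_v}$, we obtain
\[
\frac1{a(U_n)^2}=\frac{H_\Gamma(\tp)}{H_\Gamma(o)}\le1+\sum_{(v,f):\,f\neq\ff}\frac{\av{\mu_f}^2}{\av{\sigma_o\sigma_v}^2}.
\]
For $f$ in layer $k$, deleting the edges above $C_k$ shows that $\av{\mu_f}\le d_{0,k}$. The Griffiths inequalities give $\av{\sigma_o\sigma_v}\ge e^{-cW_k}s_{0,k}$. Hence
\[
a(U_n)^{-2}\le1+\sum_{k\ge0}2W_k\,e^{2cW_k}(d_{0,k}/s_{0,k})^2<\infty .
\]
This bound does not depend on $n$, and $m(S_n)\ge a(U_n)$. So $M>0$.

\smallskip\noindent\textsc{Step 3.} \emph{If $\tau>\tau^*$, then $M=0$ almost surely.}
Let $\Gamma=S_n^\up$ and let $g$ be a face incident to $\tp$. We have $H_\Gamma(\tp)\ge\av{\mu_g}^2$, and $\av{\mu_g}\ge\av{\mu_f}\,\phi(f\dlr g)$ by FKG. Summing increments from $\ff$ to $o$ gives
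\[
h^\up(S_n)\le\sum_{(v,f):\,f\text{ below }C}\frac{\av{\sigma_v}^2}{\phi(f\dlr g)^2}.
\]
Let $f$ be in layer $j-1$, where $-n\le j\le0$. Conditioning $C_j$, $C_0$ and $C_n$ to be open and using finite energy, we get $\av{\sigma_v}\le e^{o(n)}s_{j,0}\,s_{0,n}$. Requiring the layers $j-1$, $0$ and $n$ to be closed, we get $\phi(f\dlr g)\ge e^{-o(n)}d_{j,0}\,d_{0,n}$. Both bounds are uniform in $j$. Thus
\[
h^\up(S_n)\le e^{o(n)}\Big(\frac{s_{0,n}}{d_{0,n}}\Big)^2\sum_{j\le0}\Big(\frac{s_{j,0}}{d_{j,0}}\Big)^2\longrightarrow0 .
\]
Symmetrically $h^\dn(S_n)\to0$, and $M=0$ by \eqref{eq:upper}.

\smallskip
Almost surely, Steps 2 and 3 hold for all rational $\beta$. Since $M$ is monotone, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CD}]
The difference between the two sides of \eqref{eq:CD} is $1$ at $x=0$. It is negative at $x=1$, where the four $Z_\alpha$ are equal. So a solution $\beta$ exists, and we must show that any solution equals $\beta_c$.

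After a linear change of coordinates, the periods are horizontal and vertical. Let the $C_k$ be the translates of $C$ by the multiples of a large vertical period. The layers are then identical and Theorem~\ref{thm:erg} applies. Let $T_n$ be the toric graph obtained from $G_{0,n}$ by identifying $C_0$ with $C_n$. We use two algebraic facts about Kac--Ward determinants, namely Proposition~2.1 and Lemma~4.1 in the first arXiv version of \cite{CD}. The untwisted determinant of a toric graph is $(Z_{00}-Z_{10}-Z_{01}-Z_{11})^2$. That of an $n$-fold cyclic cover is the product of the determinants of the base twisted by the $n$th roots of unity. Consequently, on every $T_n$,
\begin{equation}\label{eq:Tn}
Z_{00}-Z_{10}=Z_{01}+Z_{11},
\end{equation}
where $10$ denotes the class of $C$.

A uniform even subgraph of a random-cluster configuration $\omega$ has law proportional to $x(\gamma)$, see \cite{GJ}. Given $\omega$, its class is uniform in the subgroup $\mathcal H\subset\Z_2^2$ generated by the cycles of $\omega$. After division by $\sum_\alpha Z_\alpha$, \eqref{eq:Tn} therefore becomes
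\[
\phi\big[\mathbf 1_{10\notin\mathcal H}/|\mathcal H|\big]=\tfrac12\,\phi\big(\mathcal H\not\subset\{00,10\}\big).
\]
The event on the left is decreasing. Conditioning one layer to be closed shows that the left side is comparable to $d_{1,n}$, uniformly in $n$. The event on the right is increasing. Conditioning one layer to be open shows that the right side is comparable to $s_{1,n}$. Hence $\tau(\beta)=\tau^*(\beta)$, and $\beta=\beta_c$.
\end{proof}

\begin{remark}\label{rem:none}
The criterion of Theorem~\ref{thm:main} has a natural analogue on a planar graph with no symmetry. Take a finite connected vertex set $D\ni o$ with connected complement, and split the edges leaving $D$ into two arcs. Attach one arc to $\tp$, delete the other, and let $\ff$ be the face that contained it. The two choices define $h^\up$ and $h^\dn$, and \eqref{eq:upper} still holds by Theorem~\ref{thm:dob}.

The converse fails. Consider the product of a triangle with a half-line, drawn as nested triangles, with unit couplings and $o$ on the innermost triangle. This graph is one-dimensional, so $\beta_c=\infty$. If $D$ does not contain the innermost triangle, an edge at $o$ leaves $D$. If it does, let $T$ be the triangle just inside the first one not contained in $D$. Then an edge at some $v\in T$ leaves $D$. When the arc containing this edge is attached to $\tp$, Theorem~\ref{thm:dob} gives $h\ge\tanh^2\beta$ at $o$ in the first case, and at $v$ in the second. In the second case, Lemma~\ref{lem:har} gives $h\ge c(\beta)>0$ on $T$ and on the faces just inside it, and Lemma~\ref{lem:comp} then gives $h(o)\ge c(\beta)$. So the infimum of $h^\up+h^\dn$ is positive at every temperature.
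\end{remark}

\end{document}
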